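\documentclass[twocolumn,aps,pre]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\mean}[1]{\langle{#1}\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\qea}{q_{\mathrm{EA}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent\textit{Proof.}\ }{\hfill$\square$\par\medskip}

\begin{document}

\title{Hierarchical states of spin glasses have spatially uniform overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The chaos picture of spin glasses proposes that a hierarchy of coexisting states is compatible with fractal interfaces and with the droplet scaling of free energies. We prove that the Gaussian Edwards-Anderson model allows neither combination in equilibrium, in any dimension. Our main result is that ultrametricity alone forces the overlap in every macroscopic window to equal the global overlap. If instead the interfaces are fractal and the overlap distribution is nontrivial, the shapes of the excitations form a group, and the states form a strongly nonultrametric continuum. Both results rest on a finite-size inequality, which also bounds the central weight by the temperature divided by the mean cost of a system-size excitation. Temperature chaos therefore cannot sustain a finite central weight when this cost diverges. The Hamiltonian is not perturbed, and no replica identities are assumed.
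\end{abstract}

\maketitle

\section{Introduction}

The low-temperature phase of the Edwards-Anderson (EA) spin glass \cite{EA} remains unsettled. Replica symmetry breaking (RSB), which solves the Sherrington-Kirkpatrick (SK) model, predicts an ultrametric hierarchy of states separated by space-filling excitations of $O(1)$ free energy \cite{MPV}. The droplet picture predicts a single pair of states, with fractal excitations that cost $L^\theta$ at size $L$ \cite{droplet}. The trivial-nontrivial (TNT) picture combines fractal interfaces with system-size excitations of $O(1)$ cost \cite{TNT}. Wang has recently argued for a chaos picture that keeps a finite central weight, a hierarchy, fractal interfaces, and typical costs $L^\theta$ all at once \cite{Wang}. In that heuristic proposal, states coexist while their free energies cross as the temperature changes, and the geometry of the interfaces is independent of the organization of the states.

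Simulations in three dimensions find a central weight with no visible size dependence. The most recent low-temperature data favor space-filling excitations \cite{Chilin}, while tests of ultrametricity disagree with one another \cite{UMtests}. The typical and average central weights have been compared as a way to separate the pictures \cite{typical}. On the rigorous side, Newman and Stein limited what interfaces of zero density can imply for infinite-volume states \cite{NS}. That work does not constrain the global overlap of a finite system.

The closest results to ours concern overlap locking, in which different parts of a mean-field system acquire the same overlap \cite{FPV,FPR}. Panchenko proved the underlying synchronization \cite{sync} from an extended form of the Ghirlanda-Guerra identities \cite{GG}, enforced by a mean-field perturbation of the Hamiltonian. Aronow and Lopatto have now proved the usual identities for the unperturbed SK model \cite{AL}. To our knowledge they remain open for the spin overlap of the EA model, where a perturbation could overwhelm the excitations in question.

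In this work we derive overlap locking in the EA model itself from ultrametricity alone, with an explicit error when ultrametricity is only approximate (Theorem~\ref{flat}). We also determine what replaces the hierarchy if the interfaces are fractal (Theorem~\ref{group}). Both proofs use the fact that a pattern of replicas with finite average weight must occur in nearly every sample. Its simplest case is a sharp relation between the central weight and the excitation cost (Theorem~\ref{cost}), which rules out the coexistence mechanism of Ref.~\cite{Wang}.

Two ingredients have precedents. A transitive symmetry is combined with log-concave disorder, for a different purpose, in Ref.~\cite{CHI}. The idea of duplicating replicas until Hilbert space geometry gives a contradiction comes from Panchenko's proof of ultrametricity \cite{ultra}.

Section~\ref{setup} defines the model and the observables. Section~\ref{results} contains the results, their proofs, and their testable consequences. Section~\ref{so} summarizes them and states what remains open.

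\section{Theoretical setup}
\label{setup}

The EA Hamiltonian is $H=-\sum_{\langle ij\rangle}J_{ij}S_iS_j$, with $N=L^d$ Ising spins on a periodic hypercubic lattice and independent standard Gaussian couplings. Replicas $S^1,S^2,\dots$ are independent equilibrium configurations of one sample at $T=1/\beta>0$. We write $\mean{\cdots}$ for the thermal average. The symbols $\E$ and $\Pr$ refer to both the replicas and the disorder.

The overlap is $q_{ab}=N^{-1}\sum_iS_i^aS_i^b$, with averaged distribution $P(q)$. Fix $q_0>0$ and hold $S^1$ fixed. Let $w$ be the Boltzmann probability that $|q_{12}|\le q_0$, and define
\begin{equation}
I_J=\mean{w},\qquad I=\E w,\qquad \Delta F=-T\ln w .
\label{defs}
\end{equation}
Here $I_J$ and $I$ are the individual and average central weights. The cost $\Delta F$ is the free energy needed to hold a second replica far from the first \cite{FP}. Droplet scaling says that $\Delta F$ and $-T\ln I_J$ are typically of order $L^\theta$.

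To describe the geometry, we rescale the lattice to the unit torus and regard each configuration as a function that is constant on lattice cells. The overlap profile and its Fourier modes are
\begin{equation}
\begin{split}
q_{ab}(x)&=S^a(x)S^b(x),\\
\hat q_{ab}(k)&=\int e^{2\pi ik\cdot x}q_{ab}(x)\,dx,\qquad k\in\mathbb{Z}^d .
\end{split}
\end{equation}
Thus $q_{ab}=\hat q_{ab}(0)$. The window overlap $q_B$ is the average of $q_{12}(x)$ over a box $B$.

Measurable functions with values in $[-1,1]$ form a compact metrizable space under convergence of all Fourier modes. Integrals against a fixed bounded function are continuous on this space. Every sequence $L\to\infty$ therefore has a subsequence along which the joint law of all the profiles converges. We call the resulting law $\PP$ a \textit{limit}. The temperature may be fixed or may depend on $L$.

A limit is invariant under permutations of the replicas. It is also invariant under all translations of the torus, because translations act continuously on profiles and lattice translations become dense. We call an array of profiles among finitely many replicas \textit{admissible} if it lies in the support of their limiting law. For a given number of replicas, the admissible arrays form a compact set. Translating an array, or relabeling or deleting replicas, preserves admissibility. A closed condition holds for all admissible arrays if it holds at every finite size, or if it holds $\PP$-almost surely.

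Because of spin reversal, ultrametricity is a property of $|q_{ab}|$, or equivalently of $Q_{ab}=q_{ab}^2$. We set $Q_{aa}=1$. The \textit{ultrametric defect} of a limit is the smallest $\delta\ge0$ for which, almost surely,
\begin{equation}
Q_{23}\ge\min(Q_{12},Q_{13})-\delta .
\label{um}
\end{equation}
The limit is ultrametric if $\delta=0$.

We call a limit \textit{fractal} if there is a constant $\qea>0$ such that, almost surely,
\begin{equation}
|q_{12}(x)|=\qea\quad\text{for almost every }x.
\label{frac}
\end{equation}
Equivalently, $|q_B|\to\qea$ in probability when we first take the limit and then shrink the side $b$ of the window. This expresses the droplet and TNT geometry. Two states agree up to a flip away from an interface of dimension $d_s<d$, which meets only a fraction $b^{d-d_s}$ of the windows. The definition includes smooth interfaces.

The proofs use two classical theorems. Pr\'ekopa's theorem states that if $f(J,t)$ is jointly log-concave, then $\int f(J,t)\,dJ$ is log-concave in $t$ \cite{Prekopa}. The Dovbysh-Sudakov theorem concerns an infinite random positive semidefinite array whose law is invariant under permutations of the labels. Its off-diagonal entries have the law of $(h_a\cdot h_b)$, where the $h_a$ are independent draws from a random probability measure on a separable Hilbert space \cite{DS}.

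\section{Cost and geometry of coexisting states}
\label{results}

We first explain why translation invariance is not enough. We then prove the finite-size inequality and apply it to the cost, to hierarchical states, and to fractal interfaces.

\subsection{Remarks and motivations}

Consider the simplest version of the chaos picture. Most samples have one active pair of states. A finite fraction have two, separated by a fractal wall at a random position. This ensemble is translation invariant. It is also ultrametric, since two of any three replicas belong to the same pair. Symmetry and ultrametricity therefore do not by themselves constrain the geometry of an abstract ensemble.

The EA model has a further property. If a wall of a given shape has finite average weight, it is available at $O(1)$ cost in nearly every sample. The same holds for each translate of the wall. One sample then contains many slightly displaced copies of the excitation, and these do not fit on a tree. The proof below makes this argument work without assuming that a wall exists, so that nearby profiles need not come from nearby states.

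\subsection{A finite central weight excludes costly excitations}

The first lemma holds for every Hamiltonian $H=-\sum_XJ_X\prod_{i\in X}S_i$ on $n$ spins with independent centered Gaussian couplings.

\begin{lemma}
\label{lc}
Let $A$ be an event determined by the sitewise products $S^1S^2,\dots,S^1S^{m+1}$. Let $w$ be its thermal probability at fixed $J$ and $S^1$, and suppose $p=\E w>0$. Then for $\lambda\ge0$,
\begin{equation}
\E(1+\lambda w)^{-1/m}\le(1+\lambda)^{-p/m}.
\label{master}
\end{equation}
Consequently, for $\epsilon>0$,
\begin{equation}
\Pr(w\le\epsilon)\le2\epsilon^{p/m},\qquad \E(-\ln w)\le 2m/p .
\label{tail}
\end{equation}
\end{lemma}

\begin{pf}
Put $\phi(t)=\E(1-w+e^tw)^{-1/m}$ and write it as a sum over $S^1$. In each term make the gauge transformation $J_X\to J_X\prod_{i\in X}S_i^1$, $S^a\to S^1S^a$. This preserves the disorder density $D(J)$, the partition function $Z$, and the event $A$. It sends the first replica to the configuration with all spins up. The $2^n$ terms are therefore equal, and
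\begin{equation}
\phi(t)=2^n\int D(J)\,e^{\beta\sum_XJ_X}\,Y(J,t)^{-1/m}\,dJ ,
\end{equation}
where
\begin{equation}
\begin{split}
Y&=Z^m(1-w+e^tw)\\
&=\sum_{S^2,\dots,S^{m+1}}\exp\Big(t\mathbf{1}_A-\beta\sum_{a=2}^{m+1}H(S^a)\Big).
\end{split}
\end{equation}
Each exponent is linear in $(J,t)$, so $\ln Y$ is convex and the integrand is jointly log-concave. By Pr\'ekopa's theorem, $\ln\phi$ is concave. Since $\phi(0)=1$ and $\phi'(0)=-p/m$, we have $\phi(t)\le e^{-pt/m}$. This is Eq.~(\ref{master}) with $\lambda=e^t-1$.

For $\lambda=1/\epsilon$, the quantity averaged in Eq.~(\ref{master}) is at least $1/2$ whenever $w\le\epsilon$. This gives the first bound in Eq.~(\ref{tail}). Setting $\epsilon=e^{-t}$ and integrating over $t>0$ gives the second.
\end{pf}

\begin{theorem}
\label{cost}
At every size and temperature with $I>0$,
\begin{gather}
\E\,\Delta F\le T\,[\psi(1)-\psi(I)]\le T/I,
\label{sum}\\
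\Pr(I_J\le\epsilon)\le2\epsilon^{I},
\label{IJ}
\end{gather}
where $\psi$ is the digamma function.
\end{theorem}

\begin{pf}
Apply Eq.~(\ref{master}) with $m=1$ to the identity
\begin{equation}
-\ln w=\int_0^\infty\Big(\frac1{1+\lambda w}-\frac1{1+\lambda}\Big)\frac{d\lambda}{\lambda}.
\end{equation}
Dirichlet's integral for $\psi$ evaluates the resulting bound as $\psi(1)-\psi(I)$. This equals $1/I+\psi(1)-\psi(1+I)$, which is at most $1/I$. Jensen's inequality shows that Eq.~(\ref{master}) also holds with $\mean{w}$ in place of $w$, and Eq.~(\ref{IJ}) follows as before.
\end{pf}

The first bound in Eq.~(\ref{sum}) is sharp. The Ghirlanda-Guerra identities give $\E w^j=j^{-1}(I+j-1)\E w^{j-1}$. Then $w$ has the beta law with parameters $(I,1-I)$, for which Eq.~(\ref{master}) with $m=1$ is an equality. These identities hold in the large-size limit of the SK model \cite{AL}, and Eq.~(\ref{tail}) makes $\ln w$ uniformly integrable. The SK model thus attains the bound in the limit, for any $q_0>0$ that is not an atom of its overlap distribution.

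Now suppose that a fraction $f>0$ of the samples are droplet-like, with $I_J\le\exp(-cL^\theta/T)$. Equation~(\ref{IJ}) gives
\begin{equation}
I\le\frac{T\ln(2/f)}{c}\,L^{-\theta}.
\label{decay}
\end{equation}
Nothing has been assumed about the other samples or about temperature chaos. For $\theta>0$, a finite fraction of droplet-like samples is incompatible with a finite central weight.

If the assumption holds uniformly on a bounded temperature interval, we can integrate Eq.~(\ref{decay}). By Markov's inequality, the set of temperatures at which $I_J$ exceeds a fixed threshold has mean length $O(L^{-\theta})$. Reference~\cite{Wang} obtains a finite length by multiplying $L^\zeta$ crossings by a width $L^{-\zeta}$, where $\zeta=d_s/2-\theta$. In scaling terms, the discrepancy arises because $L^{-\zeta}$ is the spacing of the crossings. A free energy difference with slope $L^{d_s/2}$ stays of order $T$ only over a width $L^{-d_s/2}$, and $L^\zeta L^{-d_s/2}=L^{-\theta}$.

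The lemma also covers thermal boundary conditions \cite{TBC}. The choice between periodic and antiperiodic boundaries is an extra spin $\tau$ that multiplies the boundary bonds. Let $\Delta F_{\mathrm{dw}}$ be the difference of the two free energies. For $A=\{\tau^1\ne\tau^2\}$ we have $\mean{w}=1/[2\cosh^2(\beta\Delta F_{\mathrm{dw}}/2)]$, which is within a factor of two of $e^{-\beta|\Delta F_{\mathrm{dw}}|}$. If $|\Delta F_{\mathrm{dw}}|\ge cL^\theta$ in a fraction $f$ of samples, the analogue of Eq.~(\ref{IJ}) gives $f\le4\exp(-p\beta cL^\theta)$. Markov's inequality then yields
\begin{equation}
\Pr(|\Delta F_{\mathrm{dw}}|\le KT)\le2e^Kp\le\frac{2e^KT\ln(4/f)}{c\,L^{\theta}} .
\end{equation}
For $\theta>0$, this excludes the first two predictions of Ref.~\cite{Wang}, which require a finite fraction of samples to remain nonstiff.

\subsection{A hierarchy forces uniform overlaps}

We now state the main result.

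\begin{theorem}
\label{flat}
In every limit of the EA model and for every $k\ne0$, almost surely
\begin{equation}
|\hat q_{12}(k)|^{12}\le432\,\delta .
\label{main}
\end{equation}
In particular, in an ultrametric limit the profile is almost surely constant, and $q_B=q_{12}$ for every window $B$.
\end{theorem}

Two states of a hierarchy with $|q_{12}|<\qea$ therefore differ by the same amount in every macroscopic window. In this sense their interface fills space. The proof uses two lemmas. The first places separate patterns in a single sample.

\begin{lemma}[Gluing]
\label{glue}
Take $M$ disjoint groups of replicas, of sizes $m_j$, none containing replica $1$. Let $U_j$ be a closed event for the profiles among replica $1$ and group $j$, whose interior has probability $p_j>0$ under $\PP$. Then
\begin{equation}
\PP(U_1\cap\dots\cap U_M)\ge\exp\Big(-2\sum_jm_j/p_j\Big).
\end{equation}
Hence any finite collection of admissible arrays that share only replica $1$ extends to a single admissible array.
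\end{lemma}

\begin{pf}
At finite size, let $w_j$ be the thermal probability of $U_j$ given $J$ and $S^1$. Lemma~\ref{lc} applies because $S^aS^b=(S^1S^a)(S^1S^b)$. The groups are conditionally independent, so Jensen's inequality and Eq.~(\ref{tail}) give
\begin{equation}
\Pr\Big(\bigcap_jU_j\Big)=\E\prod_jw_j\ge\exp\Big(-\sum_j\frac{2m_j}{\E w_j}\Big).
\end{equation}
Along the subsequence, $\liminf\E w_j\ge p_j$. The intersection is closed, so its limiting probability is at least the upper limit of the left side. This proves the bound.

For the last claim, let the $U_j$ be closed neighborhoods of the given arrays. Their intersection meets the support. Shrink the neighborhoods and use compactness.
\end{pf}

Fix $k\ne0$ and write $z_a=\hat q_{1a}(k)^2$ for $a\ge2$. A translation multiplies all the $z_a$ by a common phase, which can be chosen freely, and leaves all the $Q_{ab}$ unchanged. For real coefficients $c_a$, every admissible array satisfies
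\begin{equation}
\Big|\sum_ac_az_a\Big|^2\le\sum_{a,b}c_ac_bQ_{ab}.
\label{CS}
\end{equation}
To see this at finite size, put $g(x,y)=\sum_ac_aS^a(x)S^a(y)$. The sum on the left is the integral of $g$ against $e^{2\pi ik\cdot(x+y)}S^1(x)S^1(y)$, which has modulus one. The right side is the integral of $g^2$. Equation~(\ref{CS}) is therefore the Cauchy-Schwarz inequality, and it is a closed condition.

Suppose that $|z_2|=\rho>0$ for some admissible pair, and keep this $\rho\le1$ fixed. For $0\le\vartheta\le\pi$, call $(r,\vartheta)$ \textit{realized} if some admissible triple has
\begin{equation}
Q_{23}=r,\qquad |z_2|=\rho,\qquad z_3=e^{i\vartheta}z_2 .
\end{equation}
The realized points form a compact set. Gluing the pair to a translate of itself shows that $(r,\pi)$ is realized for some $r$.

\begin{lemma}
\label{step}
Let $(r,\vartheta)$ be realized, put $\eta=2\rho\sin(\vartheta/2)$, and assume $\eta^2>4\delta$. There is an angle $\gamma$ with $\eta^2/12\le\gamma<1$ for which both of the following hold.

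(i) $(r_1,\gamma)$ is realized for some $r_1\ge r-\delta+\eta^2/4$.

(ii) If $\vartheta+\gamma\le\pi$, then $(r_2,\vartheta+\gamma)$ is realized for some $r_2\ge r-\delta$.
\end{lemma}

\begin{pf}
Let $M=\lceil8/\eta^2\rceil$. Since $\eta\le2$, we have $2\le M\le12/\eta^2$. Glue $M$ translates of the triple. We obtain an admissible array with replicas $a_j,b_j$, $j=1,\dots,M$, such that
\begin{equation}
z_{a_j}=\rho e^{ij/M},\quad z_{b_j}=e^{i\vartheta}z_{a_j},\quad Q_{a_jb_j}=r .
\end{equation}
Use Eq.~(\ref{CS}) with coefficient $+1$ for each $a_j$ and $-1$ for each $b_j$. The angles $j/M$ lie in an arc of length less than one, and $\cos^2(1/2)>3/4$. Therefore
\begin{equation}
\begin{gathered}
\tfrac34\eta^2M^2\le\sum_{j,l}D_{jl},\\
D_{jl}=Q_{a_ja_l}+Q_{b_jb_l}-Q_{a_jb_l}-Q_{b_ja_l}.
\end{gathered}
\end{equation}
The diagonal terms add up to at most $2M\le\eta^2M^2/4$. As $D$ is symmetric, some $j<l$ has
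\begin{equation}
D_{jl}\ge\eta^2/2>2\delta .
\label{Djl}
\end{equation}

Let $R=\max(Q_{a_ja_l},Q_{b_jb_l})$. Apply Eq.~(\ref{um}) to $Q_{a_jb_l}$, once with $a_l$ and once with $b_j$ as the third replica. Do the same for $Q_{b_ja_l}$, with $a_j$ and $b_l$. This gives
\begin{equation}
Q_{a_jb_l},\ Q_{b_ja_l}\ge\min(R,r)-\delta .
\end{equation}
If $R\le r$, then $D_{jl}\le2\delta$, contrary to Eq.~(\ref{Djl}). So $R>r$, and both mixed overlaps are at least $r-\delta$. It follows that $\eta^2/2\le D_{jl}\le2R-2(r-\delta)$.

Set $\gamma=(l-j)/M$. The pair of replicas that attains $R$, together with replica $1$, gives (i). The triple $(1,a_j,b_l)$ gives (ii).
\end{pf}

\noindent\textit{Proof of Theorem~\ref{flat}.}
It suffices to show that $\rho^6\le432\,\delta$. Suppose instead that $\delta<\rho^6/432$. Among the realized points with $\vartheta\ge\rho^2/6$, choose one that maximizes
\begin{equation}
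\Phi(r,\vartheta)=r-\frac{\rho^4}{24\,\vartheta}.
\end{equation}
A maximizer exists because this set is compact and nonempty.

Suppose first that $\vartheta\ge\pi/2$. Then $\eta^2\ge2\rho^2>4\delta$, so Lemma~\ref{step} applies and $\gamma\ge\rho^2/6$. Part (i) gives
\begin{equation}
\Phi(r_1,\gamma)\ge r-\delta+\frac{\rho^2}2-\frac{\rho^2}4>r>\Phi(r,\vartheta),
\end{equation}
which contradicts maximality.

Suppose next that $\vartheta<\pi/2$. Concavity of the sine gives $\eta^2\ge(8/\pi^2)\rho^2\vartheta^2$, and hence
\begin{equation}
\eta^2\ge\tfrac34\rho^2\vartheta^2\ge\rho^6/48>4\delta .
\end{equation}
The lemma applies with $\gamma\ge\rho^2\vartheta^2/16$ and $\vartheta+\gamma<\pi$. Part (ii) gives
\begin{equation}
\begin{split}
\Phi(r_2,\vartheta+\gamma)-\Phi(r,\vartheta)&\ge\frac{\rho^4}{24}\,\frac{\rho^2}{16+\rho^2\vartheta}-\delta\\
&\ge\frac{\rho^6}{432}-\delta>0,
\end{split}
\end{equation}
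again a contradiction. This proves Eq.~(\ref{main}). When $\delta=0$, all nonzero Fourier modes vanish almost surely, so the profile is constant.\hfill$\square$\medskip

The theorem can be read directly on finite systems. Along any sequence with $L\to\infty$, if the mean of the positive part of $\min(Q_{12},Q_{13})-Q_{23}$ tends to zero, then every limit has $\delta=0$. By compactness,
\begin{equation}
\E|\hat q_{12}(k)|^2\to0,\qquad \E(q_B-q_{12})^2\to0
\label{finite}
\end{equation}
for each $k\ne0$ and each window whose side is a fixed fraction of $L$.

\subsection{Fractal interfaces and testable predictions}

One might hope to keep fractal interfaces by accepting a tree of clusters that is only roughly ultrametric. The next theorem shows that the states then fail to separate into clusters.

In a fractal limit, $s_{ab}(x)=q_{ab}(x)/\qea$ takes the values $\pm1$ and describes the shape of the flipped region. Such functions form a group under multiplication, with the separable invariant metric
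\begin{equation}
\|s-s'\|=\int|s-s'|\,dx=1-\int ss'\,dx .
\label{metric}
\end{equation}
Let $\mathcal S$ be the support of the law of $s_{12}$ in this metric. By Eq.~(\ref{tail}), any fixed neighborhood of a shape in $\mathcal S$ has an $O(1)$ cost in nearly every sample.

\begin{theorem}
\label{group}
In a fractal limit, $\mathcal S$ is a closed, translation-invariant group. If $P(q)$ is not concentrated on $\pm\qea$, the following also hold.

(i) The support of $P(q)$ is all of $[-\qea,\qea]$.

(ii) For each $\epsilon>0$ there is an $n$ such that, with positive probability, $q_{a,a+1}>\qea-\epsilon$ for all $a<n$ while $|q_{1n}|<\epsilon$.

(iii) The ultrametric defect satisfies $\delta\ge\qea^2/4$.
\end{theorem}

\begin{pf}
We first show that, almost surely,
\begin{equation}
s_{ab}=s_{1a}s_{1b}.
\label{mult}
\end{equation}
Choose an independent uniform point $x$, and evaluate the profiles there as limits of averages over dyadic windows. The array $q_{ab}(x)$, with unit diagonal, is positive semidefinite because each window average is. Its law is permutation invariant, so the Dovbysh-Sudakov theorem applies. By Eq.~(\ref{frac}) and continuity, $|h\cdot h'|=\qea$ for all $h,h'$ in the support of the random measure, including $h=h'$. Equality in the Cauchy-Schwarz inequality forces $h'=\pm h$. Thus $q_{1a}(x)q_{1b}(x)q_{ab}(x)=\qea^3$, which is Eq.~(\ref{mult}).

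By Eq.~(\ref{metric}), the distance from $s_{1a}$ to a fixed shape is a continuous function of the profile. Lemma~\ref{glue} therefore shows that, for any $g_2,\dots,g_n\in\mathcal S$ and $\epsilon>0$,
\begin{equation}
\PP\big(\|s_{1a}-g_a\|\le\epsilon\text{ for }2\le a\le n\big)>0 .
\label{joint}
\end{equation}
On this event $\|s_{23}-g_2g_3\|\le2\epsilon$. Since $s_{23}$ has the law of $s_{12}$, we get $g_2g_3\in\mathcal S$. Every element is its own inverse, so $\mathcal S$ is a group. It is closed because it is a support, and it inherits translation invariance from $\PP$.

If $P(q)$ is not concentrated on $\pm\qea$, some $s\in\mathcal S$ has mean $\mu$ with $|\mu|<1$. For a positive integer $\nu$, consider
\begin{equation}
g_{y_1,\dots,y_{2\nu}}(x)=\prod_{j=1}^{2\nu}s(x+y_j).
\end{equation}
These shapes belong to $\mathcal S$, depend continuously on the shifts, and equal $1$ when all shifts vanish. The average of $\int g\,dx$ over independent uniform shifts is $\mu^{2\nu}$, so some choice has $\int g\,dx\le\mu^{2\nu}$. Since $\nu$ is arbitrary, for each $u\in(0,1]$ there is a continuous path in $\mathcal S$ from $1$ to a shape of mean $u$.

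Spin reversal and closedness of the support now give (i). For (ii), take $u$ small, choose closely spaced shapes along the path, and use Eqs.~(\ref{mult}) and (\ref{joint}).

For (iii), choose $g\in\mathcal S$ with mean $2^{-1/2}$. The function $y\mapsto\int g(x)g(x+y)\,dx$ is continuous on the torus and has average $1/2$, so it equals $1/2$ at some $y$. Equation~(\ref{joint}) for $g$ and this translate shows that
\begin{equation}
(q_{12},q_{13},q_{23})=\qea\,(2^{-1/2},2^{-1/2},2^{-1})
\label{tri}
\end{equation}
lies in the support. This triangle violates ultrametricity by $\qea^2/4$ in Eq.~(\ref{um}).
\end{pf}

Nontrivial fractal limits do occur when $T$ depends on $L$, so the right side of Eq.~(\ref{main}) cannot be replaced by zero in general. Take $d=1$ and $T=1/L$. Without the periodic constraint, bonds are broken independently with probabilities $1/(1+e^{2L|J_{ij}|})$, whose sum has bounded mean. The constraint fixes the parity of the number of broken bonds, and it is met with probability at least $1/(1+e^{2L\min|J_{ij}|})$. The number of sign changes of $q_{12}(x)$ is therefore bounded in probability, and Eq.~(\ref{frac}) holds with $\qea=1$. Flipping the macroscopic arc between the two weakest bonds changes the energy by $O(T)$, so the profile is nonconstant with positive probability.

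The results suggest three numerical tests.
\begin{enumerate}
\item If the central weight stays finite, the mean of $-T\ln I_J$ must stay below $T/I$, by Eq.~(\ref{sum}) and Jensen's inequality. Reference~\cite{Chilin} reports $I\approx0.01$ for $q_0=0.1$ at $T=0.2$, which puts this ceiling near $20$. A cost that grows at small sizes is thus consistent with a constant $I$, but the two trends cannot both continue.
\item If ultrametricity improves with size and $\E q_{12}^2$ stays positive, Eq.~(\ref{finite}) forces $\E q_{12}^2/\E|\hat q_{12}(k)|^2$ to diverge for the lowest nonzero $k$. Saturation of the usual correlation length ratio $\xi_L/L$ in the ordered phase would rule out an ultrametric hierarchy.
\item If the interfaces are fractal and the central weight stays finite, every neighborhood of the triangle in Eq.~(\ref{tri}) must keep a nonzero weight. RSB requires the weight of a small neighborhood to vanish.
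\end{enumerate}

\section{Summary and outlook}
\label{so}

In the Gaussian EA model, the organization of the equilibrium states constrains both their geometry and their cost. An ultrametric hierarchy has the same overlap in every macroscopic window. Fractal interfaces with a nontrivial $P(q)$ give a continuum of states, in which small steps lead to nearly zero overlap. In either case, a finite central weight makes system-size excitations cost $O(1)$ in nearly every sample. The combination proposed by the chaos picture therefore cannot persist at large sizes.

The theorems do not decide between the droplet and RSB pictures, and they leave room for a TNT phase without a hierarchy. They concern equilibrium overlaps, so they do not constrain a tree of dynamical barriers among states of vanishing weight. Theorem~\ref{flat} applies to windows whose side is a fixed fraction of $L$. It does not show that the interface contains a finite fraction of the bonds, because a foam with a cell size between $1$ and $L$ is not excluded. Reaching the lattice scale is the natural next problem. Another is the $\pm J$ model, for which the log-concavity used in Lemma~\ref{lc} is unavailable.

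\end{document}
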